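# Solving Random Real Polynomial Systems via Greedy Orthogonal Steps: Logarithmic Slack and Smale's 17th Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smale's 17th problem over the reals asks for a polynomial-time algorithm that finds a real zero of $n=d-1$ random homogeneous polynomials in $d$ variables. Montanari and Subag solved it when the largest degree exceeds $d^2$. For smaller degrees they handled $n=d-O(\sqrt{d\log d})$ equations. We treat these degrees by adapting the stage-wise analysis of greedy encoders for sparse regression codes. We obtain a deterministic polynomial-time algorithm for $n=d-O(\log d)$, and a randomized algorithm for $n=d-1$ that uses $N\,d^{O(\log d)}$ operations on inputs of size $N$. The latter is polynomial whenever the largest degree is at least $\log d$, and quasi-polynomial otherwise.

## I. Introduction

We consider the computation of a real zero of a random system of polynomial equations. Smale's 17th problem [1] asks whether a complex zero can be approximated in polynomial time on average, and raises the real case as a harder variant. The complex case was solved by homotopy continuation in the work of Beltrán and Pardo [2], Bürgisser and Cucker [3], and Lairez [4]. These methods do not carry over, because real zeros can collide and disappear along a homotopy. To our knowledge, the strongest result over the reals is due to Montanari and Subag [5]. For $n$ homogeneous equations in $d$ variables with largest degree $p_{\max}$, they find a zero in polynomial time with high probability in two regimes:

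- $n=d-1$, when $p_{\max}>d^2$;
- $n=d-O(\sqrt{d\log d})$, when $p_{\max}\le d^2$.

We use the same random model. The system is $F=(F_1,\dots,F_n)\colon\mathbb R^d\to\mathbb R^n$, where
$$
F_i(x)=\sum_{|\beta|=p_i}\binom{p_i}{\beta}^{1/2}g_{i,\beta}\,x^\beta \tag{1}
$$
and the normalized coefficients $g_{i,\beta}$ are i.i.d. $\mathsf N(0,1)$. Orthogonal changes of variables act orthogonally on these coefficients, so the law of $F$ is rotation invariant. The input size is $N=\sum_i\binom{d+p_i-1}{p_i}$.

A point $x^{(0)}$ is an *approximate zero* if the Newton iterates $x^{(t+1)}=x^{(t)}-DF(x^{(t)})^{+}F(x^{(t)})$ converge to a zero $\zeta\ne0$ with
$$
\|x^{(t)}-\zeta\|\le 2^{1-2^t}\|x^{(0)}-\zeta\|. \tag{2}
$$
Here $^+$ denotes the pseudoinverse, as in [6]. We count arithmetic operations, square roots and comparisons on real numbers. Randomized algorithms may also draw Gaussian samples.

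Our starting point is the analysis of sparse regression codes by Reeves and Venkataramanan [7]. Their encoder builds a vector from orthogonal pieces of prescribed lengths. A rotation shows that every stage meets a fresh Gaussian matrix, so the residual norm obeys a scalar recursion. The lengths, called the power allocation, are then matched to that recursion.

We apply this idea with $F(x)$ as the residual and the Jacobian as the design matrix. Since $F$ is nonlinear, a step in a single new direction adds fresh Gaussian noise to the whole Jacobian. We show that this noise suffices to shrink the residual by a constant factor per stage. Each stage uses up one dimension, so $O(\log d)$ spare variables are enough. Removing them costs a factor $d^{O(\log d)}$. This settles the real problem, in the high-probability formulation of [5], for all $p_{\max}\ge\log d$. For square systems with $p_{\max}=o(\log d)$, we fall short of polynomial time.

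Section II defines the algorithm, Section III states its guarantees, and Section IV describes what remains open.

## II. Additive Orthogonal Descent

Fix the number of stages $L$. We hold the last $L$ variables at zero, and put $d'=d-L$ and $k=d'-n$. In this section, $F$ denotes the restriction to $\mathbb R^{d'}$. The iterates are
$$
x_0=0,\qquad x_l=c_1u_1+\dots+c_lu_l,
$$
where $u_1=e_1,u_2,\dots,u_L$ are orthonormal and chosen greedily.

The power allocation is fixed in advance. Let $\theta=1-2\cdot10^{-6}$, $q_0=0$ and $q_1=1$, and set
$$
\delta_l=\theta^{l-1},\qquad q_l=\frac{q_{l-1}}{1-\delta_l}\quad(l\ge2),\qquad c_l^2=\delta_lq_l. \tag{3}
$$
Then $\|x_l\|^2=q_l$, which increases to a finite absolute constant $q_\infty$. Define
$$
a_{l,i}=p_i\big(q_l^{p_i-1}-q_{l-1}^{p_i-1}\big),\qquad
\varphi_{l,i}=1-(1-\delta_l)^{p_i-1},\qquad
m_l=k+\sum_{i=1}^n\varphi_{l,i}.
$$
Stage $l$ adds noise of variance $a_{l,i}$ to row $i$ of the Jacobian, and this is a fraction $\varphi_{l,i}$ of that row's total variance. The maps $q\mapsto q^{p-1}$ and $\delta\mapsto1-(1-\delta)^{p-1}$ are convex and concave respectively for $p\ge2$. Hence
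$$
c_{l+1}^2\ge\theta c_l^2,\qquad a_{l+1,i}\ge\theta a_{l,i},\qquad m_{l+1}\ge\theta m_l. \tag{4}
$$

### A. Greedy Update Rule

Let $W_l=\operatorname{diag}(a_{l,i}^{-1/2})$, and let $\Pi_l$ project onto the orthogonal complement of $u_1,\dots,u_l$. We split the weighted residual into the part predicted by linearization and a remainder:
$$
r_l=W_l\big(F(x_{l-1})+c_lDF(x_{l-1})u_l\big),\qquad z_l=W_lF(x_l)-r_l.
$$
With $\lambda_l=10^4m_l$ and $\alpha=10^{-5}$, compute
$$
J_l=W_lDF(x_l)\Pi_l,\qquad S_l=\lambda_l(J_lJ_l^\top+\lambda_lI)^{-1},\qquad h_l=\frac{r_l^\top(I-S_l)r_l}{\|r_l\|^2},
$$
$$
w_l=-J_l^\top(J_lJ_l^\top+\lambda_lI)^{-1}\Big(\frac{\alpha}{h_l}\,r_l+z_l\Big). \tag{5}
$$
We read $\alpha/h_l$ as $0$ if $r_l=0$ or $h_l=0$, and replace $w_l$ by $0$ if $\|w_l\|>c_{l+1}$.

Next, Gaussian elimination gives a unit vector $v_l$ with $\Pi_lv_l=v_l$ and $J_lv_l=0$. Such a vector exists when $l<k$, and it is orthogonal to $w_l$. We use it to pad the step to the prescribed length:
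$$
c_{l+1}u_{l+1}=w_l+\big(c_{l+1}^2-\|w_l\|^2\big)^{1/2}v_l.
$$
The output is $\hat x=x_L/\|x_L\|$.

Rule (5) is a damped Levenberg–Marquardt step [8], and it plays the role of the distance-based rule in [7]. Orthogonal increments also underlie the spin glass algorithms of Subag [9] and Montanari [10], and the Hessian descent for random equations in [11]. Conditioning a Gaussian on earlier iterates follows Bolthausen [12].

## III. Main Results

We first bound the residual at every stage, and then derive the two algorithmic guarantees. The proofs are in Appendix C.

**Assumption 1.** The system $F$ is distributed as in (1), with arbitrary degrees $2\le p_i\le d^2$, and $d$ exceeds a sufficiently large absolute constant.

### A. Residual recursion

**Theorem 1 (Residual bound).** *Suppose that $k\ge4L$. With probability at least $1-L(2n+3)e^{-k/80000}$,*
$$
\|r_l\|^2\le10^8\,m_lc_l^2\qquad\text{for all } l\le L. \tag{6}
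$$

The proof establishes the scalar recursion
$$
\theta\|r_{l+1}\|^2\le(1-\alpha)\|r_l\|^2+400\,m_lc_l^2. \tag{7}
$$
Up to constants, $m_l$ counts the directions in which the Jacobian is nearly singular. Along these directions, the fresh Jacobian noise allows us to reduce $r_l$ at little cost elsewhere. The linear solve also cancels the remainder $z_l$ outside an equally small set of directions. The gain and the loss are therefore both proportional to $m_l$, and the contraction rate does not deteriorate as $n$ approaches $d$.

### B. Systems with logarithmic slack

Write $\sigma_{\min}$ for the smallest singular value of a matrix with at least as many columns as rows.

**Theorem 2.** *There is an absolute constant $C_0\ge1$ with the following property. Let $n\le d-C_0\log d$, and let $L$ be the smallest integer with $\delta_L\le d^{-22}$. With probability at least $1-1/d$, the output $\hat x$ is an approximate zero of $F$, and*
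$$
\|F(\hat x)\|\le d^{-19},\qquad \sigma_{\min}(DF(\hat x))\ge d^{-6}. \tag{8}
$$
*The algorithm is deterministic and uses $O((dN+d^3)\log d)$ operations.*

**Remark 1.** For the same degrees, the guarantee in [5] requires $d-n$ of order $\sqrt{d\log d}$. Theorem 2 reduces this slack to order $\log d$. The algorithm uses only first derivatives, at $O(\log d)$ points.

### C. Square systems

For $n=d-1$, we add $O(\log d)$ artificial variables and sample their coefficients ourselves. We then solve the enlarged system from many random starting points, until the artificial coordinates are small enough for Newton's method to remove.

**Theorem 3.** *For $n=d-1$, a randomized algorithm returns an approximate zero of $F$ using $N\,d^{O(\log d)}$ operations. Its success probability tends to one as $d\to\infty$, uniformly over the degrees.*

**Corollary 1.** *The running time in Theorem 3 is $N^{O(1+(\log d)/p_{\max})}$. It is polynomial in $N$ if $p_{\max}\ge\log d$, and it is always at most $N^{O(\log N)}$.*

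**Remark 2.** Corollary 1 lowers the degree threshold for polynomial time from $d^2$ in [5] to $\log d$. One equation of that degree suffices, even if all the others are quadratic. Systems with $n<d-1$ are also covered, by appending random quadratics.

## IV. Discussion

A greedy rule with a geometric power allocation finds real zeros of random systems with logarithmic slack. Together with [5], this gives polynomial time for square systems with $p_{\max}\ge\log d$, and quasi-polynomial time for every degree pattern. The constants were chosen to keep the proofs short and are far from practical.

Polynomial time remains open for square systems of lower degree, including $d-1$ quadratics. The obstacle in our analysis is that a direction, once used, is never used again. If old directions could be reused so that Theorem 2 held with constant slack, only constantly many artificial coordinates would have to be eliminated.

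## References

[1] S. Smale, "Mathematical problems for the next century," *Math. Intelligencer*, vol. 20, 1998.

[2] C. Beltrán and L. M. Pardo, "Smale's 17th problem: Average polynomial time to compute affine and projective solutions," *J. Amer. Math. Soc.*, vol. 22, 2009.

[3] P. Bürgisser and F. Cucker, "On a problem posed by Steve Smale," *Ann. of Math.*, vol. 174, 2011.

[4] P. Lairez, "A deterministic algorithm to compute approximate roots of polynomial systems in polynomial average time," *Found. Comput. Math.*, vol. 17, 2017.

[5] A. Montanari and E. Subag, "On Smale's 17th problem over the reals," arXiv:2405.01735, 2024.

[6] M. Shub and S. Smale, "Complexity of Bezout's theorem IV: Probability of success; extensions," *SIAM J. Numer. Anal.*, vol. 33, 1996.

[7] G. Reeves and R. Venkataramanan, "Lossy compression via sparse regression codes: Generalized construction and finite-length bounds," arXiv:2608.14494, 2026.

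[8] D. W. Marquardt, "An algorithm for least-squares estimation of nonlinear parameters," *J. SIAM*, vol. 11, 1963.

[9] E. Subag, "Following the ground states of full-RSB spherical spin glasses," *Comm. Pure Appl. Math.*, vol. 74, 2021.

[10] A. Montanari, "Optimization of the Sherrington–Kirkpatrick Hamiltonian," in *Proc. FOCS*, 2019.

[11] A. Montanari and E. Subag, "Solving overparametrized systems of random equations: I. Model and algorithms for approximate solutions," arXiv:2306.13326, 2023.

[12] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Comm. Math. Phys.*, vol. 325, 2014.

[13] B. Laurent and P. Massart, "Adaptive estimation of a quadratic functional by model selection," *Ann. Statist.*, vol. 28, 2000.

[14] T. W. Anderson, "The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities," *Proc. Amer. Math. Soc.*, vol. 6, 1955.

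[15] A. Sankar, D. A. Spielman, and S.-H. Teng, "Smoothed analysis of the condition numbers and growth factors of matrices," *SIAM J. Matrix Anal. Appl.*, vol. 28, 2006.

[16] S. Banach, "Über homogene Polynome in $(L^2)$," *Studia Math.*, vol. 7, 1938.

[17] P. Diaconis and D. Freedman, "Asymptotics of graphical projection pursuit," *Ann. Statist.*, vol. 12, 1984.

[18] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

## Appendix A. Gaussian estimates and Newton's method

**Lemma 1.** *Let $g$ be a standard Gaussian vector and let $0\preceq B\preceq I$.*

*(a) For fixed $b$, $\ \mathbb P\big((b+g)^\top B(b+g)<\tfrac12\operatorname{tr}B\big)\le e^{-\operatorname{tr}B/32}$.*

*(b) For $\kappa\ge\operatorname{tr}B$, $\ \mathbb P\big(g^\top Bg>\tfrac32\kappa\big)\le e^{-\kappa/32}$.*

*(c) A standard Gaussian $j\times j'$ matrix $G$ with $j\le j'$ satisfies $\mathbb P(\sigma_{\min}(G)\le s)\le3s\sqrt j$.*

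Parts (a) and (b) follow from [13, Lemma 1], with Anderson's inequality [14] handling the shift $b$. Part (c) is [15, Theorem 3.3] applied to a square submatrix.

For $\lambda>0$ and an $n\times(n+k)$ matrix $X$, define
$$
S(X)=\lambda(XX^\top+\lambda I)^{-1},\qquad R(X)=\lambda(X^\top X+\lambda I)^{-1},
$$
$$
t(X)=\operatorname{tr}R(X)=k+\operatorname{tr}S(X).
$$
Suppose $X'$ is obtained by multiplying $X$, on either side, by an orthogonal projection of corank $j$. Then one of $S(X')-S(X)$ and $R(X')-R(X)$ is positive semidefinite, with rank at most $j$ and norm at most $1$. Thus
$$
t(X)\le t(X')\le t(X)+j. \tag{9}
$$
For a unit vector $v$, the Schur complement formula gives
$$
v^\top S(X)v=\frac{\lambda}{\lambda+v^\top X\,R\big((I-vv^\top)X\big)X^\top v}. \tag{10}
$$
The next lemma is a coarse form of the usual self-consistent equation for the Marchenko–Pastur law.

**Lemma 2.** *Let $X$ have independent rows $\mathsf N(0,\varphi_i^{-1}I_{n+k})$, where $0<\varphi_i\le1$ and $k\ge3$. Put $m=k+\sum_i\varphi_i$ and $\lambda=10^4m$. With probability at least $1-2ne^{-k/32}$,*
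$$
m/2\le t(X)\le200m.
$$

*Proof.* Write $t=t(X)$ and let row $i$ be $\varphi_i^{-1/2}g_i$. Let $R_i$ be $R$ evaluated at $X$ with row $i$ set to zero. It is independent of $g_i$, and $k\le t\le\operatorname{tr}R_i\le t+1$ by (9). By Lemma 1, with the stated probability, $t/2\le g_i^\top R_ig_i\le2t$ for all $i$. By (10),
$$
t=k+\sum_i\frac{\lambda\varphi_i}{\lambda\varphi_i+g_i^\top R_ig_i}.
$$
Hence $t\le m+2\cdot10^4m^2/t$, which rules out $t>200m$. If $t<m$, the $i$th summand is at least $10^4\varphi_i/(10^4+2)\ge\varphi_i/2$, so $t\ge m/2$. ∎

**Lemma 3.** *Let $n\le d$. With probability at least $1-e^{-d}$, on the ball $\|x\|\le1+d^{-2}$ the Jacobian $DF$ has operator norm at most $d^4$ and is $d^6$-Lipschitz.*

*Proof.* Let $\|F_i\|_\infty$ be the supremum of $|F_i|$ on the unit sphere. By Banach's theorem [16], this is also the norm of the associated symmetric multilinear form. Therefore
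$$
\|D^jF_i(x)\|\le p_i^j\,\|F_i\|_\infty\|x\|^{p_i-j},\qquad j=1,2.
$$
In particular, $\|F_i\|_\infty$ is at most twice the maximum of $|F_i|$ over a $1/(2p_i)$-net of the sphere. There is such a net with at most $(1+4p_i)^d$ points, and $F_i$ is standard Gaussian at each. A union bound gives $\max_i\|F_i\|_\infty\le2d$ with the stated probability. On the ball, $\|x\|^{p_i-j}\le e$, so $\|DF\|\le2ed^{3.5}$ and $\|D^2F\|\le2ed^{5.5}$. ∎

We also need a standard Kantorovich-type criterion.

**Lemma 4.** *Suppose that $\sigma_{\min}(DF(x))\ge\sigma$, that $DF$ is $M$-Lipschitz within distance $\sigma/(2M)$ of $x$, and that $\|F(x)\|\le\sigma^2/(8M)$. Then the Newton iterates from $x$ converge to a zero $\zeta$, satisfy (2), and $\|x-\zeta\|\le2\|F(x)\|/\sigma$.*

*Proof.* Let $s_t=\|x^{(t+1)}-x^{(t)}\|$, so that $s_0\le\|F(x)\|/\sigma\le\sigma/(8M)$. Inside the ball, $\sigma_{\min}(DF)\ge\sigma/2$ and $\|F(x^{(t+1)})\|\le Ms_t^2/2$. Thus $s_{t+1}\le Ms_t^2/\sigma$.

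By induction, the iterates stay in the ball, $s_{t+1}\le s_t/8$, and $s_t\le8^{1-2^t}s_0$. They converge to a zero $\zeta$, with $\|x^{(t)}-\zeta\|\le\frac87s_t$ and $\|x-\zeta\|\ge\frac67s_0$. Both claims follow. ∎

## Appendix B. The mass of random slabs

The following lemma is a small-scale relative of results on Gaussian projections of high-dimensional measures [17]. It allows the measure to have preferred directions.

Call a probability measure $\mu$ on the unit sphere of $\mathbb R^d$ *$(\rho,\varepsilon)$-spread* if $\mu\{x:\operatorname{dist}(x,E)\le\rho\}\le\varepsilon$ for every subspace $E$ of dimension at most $\sqrt d+1$.

**Lemma 5.** *Fix $\rho\in(0,1)$ and $C\ge1$, and put $C_1=\log16+9/\rho^2$. Let $\mu$ be $(\rho,e^{-\sqrt d})$-spread. Let $\log d\le K\le C\log d$ and $d^{-C}\le\eta\le1$. If $A$ is a standard Gaussian $K\times d$ matrix, then*
$$
\mu\{x:\|Ax\|_\infty\le\eta\}\ge(\eta e^{-C_1})^K
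$$
*with probability $1-o(1)$, uniformly in $\mu$, $K$ and $\eta$.*

*Proof.* We first treat one slab. Let $\nu$ be $(\rho,\varepsilon)$-spread with $\varepsilon=\eta^2d^{-1/4}$. Let $E$ be spanned by the eigenvectors of $\int xx^\top d\nu$ whose eigenvalues exceed $d^{-1/2}$, and write $x=x_E+x_\perp$. The matrix has trace one, so $\dim E\le\sqrt d$ and
$$
\iint\langle x_\perp,x'_\perp\rangle^2\,d\nu(x)\,d\nu(x')\le d^{-1/2}. \tag{11}
$$
For a standard Gaussian vector $g$, put
$$
Y=\int\langle g_E,x\rangle^2\,d\nu,\qquad Z=\nu\{x:|\langle g,x\rangle|\le\eta\}.
$$
Jensen's inequality gives $\mathbb Ee^{Y/4}\le\sqrt2$.

Condition on $g_E$. On a set of $\nu$-measure at least $1/4$, we have both $\langle g_E,x\rangle^2\le2Y$ and $\|x_\perp\|\ge\rho$. Bounding the conditional density of $\langle g,x\rangle$ from below for these $x$ gives
$$
\mathbb E[Z\mid g_E]\ge\tfrac{\eta}{8}\,e^{-(2Y+1)/\rho^2}.
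$$

For the variance, note that the Gram determinant of $(x_\perp,x'_\perp)$ equals $\|x'_\perp\|^2\operatorname{dist}(x,E+\mathbb Rx')^2$. It is at least $\rho^4$ outside a set of pairs of measure $2\varepsilon$. Consider bivariate Gaussian densities whose variances are at most $1$ and whose covariance determinant is at least $\rho^4$. Their derivatives in the off-diagonal covariance entry are uniformly bounded in terms of $\rho$. Moving that entry to zero shows that the two slab indicators have conditional covariance $O_\rho(\eta^2|\langle x_\perp,x'_\perp\rangle|)$. By (11),
$$
\operatorname{Var}(Z\mid g_E)=O_\rho(\eta^2d^{-1/4}).
$$

Say that the slab *succeeds* if
$$
Y\le\tfrac{\rho^2}{32}\log d\qquad\text{and}\qquad Z\ge\tfrac{\eta}{16}\,e^{-(2Y+1)/\rho^2}. \tag{12}
$$
The first condition fails with probability at most $\sqrt2\,d^{-\rho^2/128}$. When it holds, Chebyshev's inequality shows that the second fails with probability $O_\rho(d^{-1/8})$.

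Now expose the rows of $A$ in turn. At each row, take $\nu$ to be $\mu$ conditioned on the earlier slabs. If these all succeeded, then $\nu\le d^{O(\log d)}\mu$, so $\nu$ is $(\rho,\varepsilon)$-spread for large $d$. Hence all $K$ slabs succeed with probability $1-o(1)$.

Let $Y_j$ be the value of $Y$ at row $j$, taken to be zero after a failure. Then $\mathbb Ee^{\sum_jY_j/4}\le2^{K/2}$, so $\sum_jY_j\le4K$ with probability $1-o(1)$. Multiplying the bounds (12) proves the lemma. ∎

## Appendix C. Proofs of main results

### A. Proof of Theorem 1

We work in $\mathbb R^{d'}$. The first lemma is the counterpart of the rotation lemma in [7].

**Lemma 6.** *On an enlarged probability space, there are a filtration $(\mathcal F_l)$ and adapted $n\times d'$ matrices $G_l$ such that:*

1. *$u_l$, $r_l$ and $DF(x_{l-1})$ are $\mathcal F_{l-1}$-measurable.*
2. *$J_l=W_lDF(x_{l-1})\Pi_l+G_l\Pi_l$.*
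3. *Given $\mathcal F_{l-1}$, the matrix $G_l$ is standard Gaussian, and $z_l$ is an independent centered Gaussian vector with covariance at most $c_l^2I$.*

*Proof.* At stage $l$, use orthonormal coordinates $y_1,\dots,y_{d'}$ whose first $l$ axes are $u_1,\dots,u_l$. They are obtained from the previous coordinates by an orthogonal change of $y_l,\dots,y_{d'}$ alone. Call a monomial *$l$-unseen* if it has total degree at least two in $y_l,\dots,y_{d'}$.

At stage $l$ we reveal the coefficients of all monomials that are not $(l+1)$-unseen. Let $\mathcal F_l$ record these, the past, and the auxiliary variables introduced below. This determines $F$ and $DF$ on the span of $u_1,\dots,u_l$, and hence determines $u_{l+1}$ and $r_{l+1}$.

Given $\mathcal F_{l-1}$, the normalized $l$-unseen coefficients are i.i.d. standard Gaussian. This holds for $l=1$, where every monomial is unseen because $p_i\ge2$. Revealing some of these coefficients leaves the others i.i.d. The next change of coordinates is $\mathcal F_l$-measurable and preserves the degree in $y_{l+1},\dots,y_{d'}$. It therefore acts orthogonally on the remaining coefficients, which completes the induction.

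Now $x_l=(c_1,\dots,c_l,0,\dots,0)$. For $j>l$, the difference $\partial_jF_i(x_l)-\partial_jF_i(x_{l-1})$ involves exactly the monomials $y_jy^\beta$ with $\beta$ supported on $\{1,\dots,l\}$ and $\beta_l\ge1$. By the multinomial theorem, its variance is $a_{l,i}$.

The $i$th entry of $W_l^{-1}z_l$ involves exactly the monomials in $y_1,\dots,y_l$ of degree at least two in $y_l$. Writing $p=p_i$, its variance is
$$
q_l^p-q_{l-1}^p-p\,q_{l-1}^{p-1}c_l^2=\int_{q_{l-1}}^{q_l}p\big(s^{p-1}-q_{l-1}^{p-1}\big)\,ds\le c_l^2a_{l,i}.
$$
All these sets of monomials are disjoint and $l$-unseen. This defines $G_l$ on the range of $\Pi_l$. We complete it with independent auxiliary Gaussians on the span of $u_1,\dots,u_l$. ∎

In particular, $G_1,\dots,G_L$ are i.i.d. Since $\Pi_j\Pi_l=\Pi_l$ for $j\le l$, summing the increments gives
$$
J_l=X_l\Pi_l,\qquad X_l=W_l\sum_{j\le l}W_j^{-1}G_j. \tag{13}
$$
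The matrix $X_l$ has independent rows $\mathsf N(0,\varphi_{l,i}^{-1}I)$. It is not independent of $\Pi_l$, but (9) holds for every projection.

Fix a stage $l<L$ and drop its subscript. Put $y=r-(\alpha/h)(I-S)r$. If $r\ne0$, also put $\hat r=r/\|r\|$ and $\bar J=(I-\hat r\hat r^\top)J$. Consider the following events, the second being vacuous when $r=0$:
$$
m/2\le t(X)\le200m, \tag{14}
$$
$$
\hat r^\top J\,R(\bar J)\,J^\top\hat r\ge\tfrac12\big(t(\bar J)-l\big), \tag{15}
$$
$$
z^\top Sz\le\tfrac32c^2\max\{\operatorname{tr}S,k\}, \tag{16}
$$
$$
\langle y,Sz\rangle\le c\,\|y\|\sqrt k/200. \tag{17}
$$

Lemma 2 bounds the probability that (14) fails.

For (15), condition on $\mathcal F_{l-1}$ and $(I-\hat r\hat r^\top)G_l$. This fixes $\bar J$, while $J^\top\hat r=\Pi(b+g)$ with $b$ fixed and $g=G_l^\top\hat r$ standard Gaussian. Apply Lemma 1(a) to $B=\Pi R(\bar J)\Pi$, whose trace is at least $t(\bar J)-l\ge3k/4$.

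For (16) and (17), condition on $\mathcal F_{l-1}$ and $G_l$, which fixes $S$ and $y$. Then use Lemma 1(b) and the Gaussian tail bound, respectively.

In total, (14)–(17) fail with probability at most $(2n+3)e^{-k/80000}$. Suppose they hold at every stage. We prove (6) by induction, starting from $r_1=0$.

By (9), (13), (14) and $l\le k/4\le m/4$,
$$
\operatorname{tr}S\le t(X)+l-k\le200m,\qquad t(\bar J)-l\ge t(X)-l\ge m/4.
$$
Combining these bounds with (10), (15) and (16) gives
$$
z^\top Sz\le300mc^2,\qquad h\ge\frac{m/8}{\lambda+m/8}\ge\alpha\quad\text{if } r\ne0. \tag{18}
$$

We check that the step (5) fits. For every $b$,
$$
\|J^\top(JJ^\top+\lambda I)^{-1}b\|^2=b^\top S(I-S)b/\lambda.
$$
By (18) and the induction hypothesis, the contributions of $r$ and $z$ to (5) have squared norms at most
$$
\frac{\alpha\|r\|^2}{\lambda}\le0.1c^2\qquad\text{and}\qquad\frac{300mc^2}{\lambda}=0.03c^2.
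$$
So $\|w\|\le c/2\le c_{l+1}$, and $w$ is not replaced by zero.

Since the padding lies in the kernel of $J$,
$$
W_lW_{l+1}^{-1}r_{l+1}=r+z+Jw=y+Sz.
$$
Using $(I-S)^2\preceq I-S$ and $h\ge\alpha$,
$$
\|y\|^2\le\big(1-2\alpha+\alpha^2/h\big)\|r\|^2\le(1-\alpha)\|r\|^2.
$$
Moreover, $\|Sz\|^2\le300mc^2$ by (18). Since $\|y\|\le10^4c\sqrt m$, (17) gives $2\langle y,Sz\rangle\le100mc^2$. Together with $a_{l+1,i}\ge\theta a_{l,i}$, these bounds prove (7). Hence
$$
\theta\|r_{l+1}\|^2\le(1-6\cdot10^{-6})\,10^8m_lc_l^2\le\theta^3\,10^8m_lc_l^2.
$$
By (4), this gives (6) at stage $l+1$. ∎

### B. Proof of Theorem 2

We have $L=O(\log d)$. Choose $C_0$ so that $k\ge4L$ and Theorem 1 fails with probability at most $d^{-2}$. Each stage evaluates $F$ and $DF$ and performs linear algebra, at a cost of $O(dN+d^3)$ operations.

*Residual.* Lemmas 1(b) and 6 give $\|z_L\|^2\le\frac32dc_L^2$, except with probability $e^{-d/32}$. Since $m_L\le d$, it follows that
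$$
\|W_LF(x_L)\|\le2\cdot10^4c_L\sqrt d.
$$
Now use $a_{L,i}\le p_i^2q_L^{p_i-1}\delta_L$, $c_L^2=\delta_Lq_L$ and homogeneity to obtain
$$
\|F(\hat x)\|\le2\cdot10^4\,p_{\max}\sqrt d\,\delta_L\le d^{-19}.
$$

*Conditioning.* Here we use the $L$ variables held at zero. Divide row $i$ of $DF(\hat x)$ by $\sqrt{p_i}$, which cannot increase $\sigma_{\min}$. By (13), the first $d'$ columns, multiplied by $\Pi_L$, form a matrix $G\Pi_L$ with $G$ standard Gaussian. The last $L$ columns form a standard Gaussian matrix $H$. This matrix is independent of $(G,\Pi_L)$, since it involves only coefficients that the descent never uses.

By Lemma 1(c), $\sigma_{\min}(G)\ge d^{-2}$ except with probability $3d^{-3/2}$. The matrix $G\Pi_LG^\top$ differs from $GG^\top$ by rank at most $L$. By interlacing, all but $L$ of its eigenvalues are at least $d^{-4}$.

Let $U$ be the span of its $\min\{n,L\}$ lowest eigenvectors. By independence and Lemma 1, except with probability $4d^{-3/2}$, we have $\|H\|\le d$ and $\|H^\top v\|\ge d^{-2}\|v\|$ for all $v\in U$.

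Write a unit vector as $v=v_U+v_\perp$. If $\|v_\perp\|\ge d^{-4}$, then $\|\Pi_LG^\top v\|\ge d^{-6}$. Otherwise, $\|H^\top v\|\ge d^{-2}/2-d^{-3}\ge d^{-6}$. This proves (8).

On the event of Lemma 3, Lemma 4 applies with $\sigma=d^{-6}$ and $M=d^6$. Thus $\hat x$ is an approximate zero, and its limit lies within distance $2d^{-13}$. The failure probabilities sum to less than $1/d$. ∎

### C. Proof of Theorem 3

Let $\rho=q_\infty^{-1/2}/4$ and let $C_1$ be the corresponding constant of Lemma 5. Set
$$
K=\lceil2C_0\log d\rceil,\qquad \sigma_*=e^{-C_1K}d^{-9},\qquad \eta=\sigma_*^2d^{-13},\qquad \pi_*=(\eta e^{-C_1})^K.
$$
Then $\eta^{-1}=d^{O(1)}$ and $\pi_*^{-1}=d^{O(\log d)}$.

Sample the missing coefficients once, extending $F$ to a system $\tilde F$ of the form (1) in $\tilde d=d+K$ variables. Thus $F$ is the restriction of $\tilde F$ to $E_0=\mathbb R^d\times\{0\}$. By Lemma 3, we may assume that $D\tilde F$ has norm at most $d^5$ and is $d^7$-Lipschitz on the ball of radius $1+\tilde d^{-2}$.

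The algorithm makes $\lceil d/\pi_*\rceil$ independent trials, each consisting of three steps.

1. Draw a Haar orthogonal matrix $O$, apply the algorithm of Theorem 2 to $\tilde F\circ O$, and multiply its output by $O$.
2. Perform $\lceil\log d\rceil$ Newton steps for $\tilde F$, normalize the result, and let $x$ be its first $d$ coordinates.
3. Accept $x$ if $|\|x\|-1|\le2\eta$, $\|F(x)\|\le2\eta d^5$ and $\sigma_{\min}(DF(x))\ge\sigma_*/2$.

A trial that meets an undefined operation is discarded. The last condition is a positive semidefiniteness test, which takes $O(d^3)$ operations. Every accepted point is an approximate zero of $F$, by Lemma 4 with $\sigma=\sigma_*/2$ and $M=d^7$.

The size of $\tilde F$ is at most $(1+p_{\max}/d)^KN\le(1+d)^KN$, so the total cost is $N\,d^{O(\log d)}$. It remains to show that some trial accepts.

*The distribution of the zeros.* Call a trial *regular* if the conclusions of Theorem 2 hold for $\tilde F\circ O$. By Markov's inequality, with probability at least $1-2/d$ over $\tilde F$, a trial is regular with conditional probability at least $1/2$. Fix such an $\tilde F$.

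In a regular trial, let $\zeta$ be the Newton limit normalized to the unit sphere, and let $\mu$ be its law given regularity. The point $\zeta$ lies within $4\tilde d^{-13}$ of the output of Step 1. Hence (8) and Lemma 3, in dimension $\tilde d$, give
$$
\sigma_{\min}(D\tilde F(\zeta))\ge\tilde d^{-6}/2\ge d^{-7}.
$$

The descent has $\langle\hat x,e_1\rangle=q_L^{-1/2}\ge4\rho$, so $\langle\zeta,Oe_1\rangle\ge2\rho$. If $\operatorname{dist}(\zeta,E)\le\rho$ for a subspace $E$, then the projection of the uniform unit vector $Oe_1$ onto $E$ has length at least $\rho$. When $\dim E\le\tilde d^{1/2}+1$, this has probability $e^{-\Omega(d)}$ by concentration on the sphere [18, Ch. 5]. Therefore $\mu$ satisfies the hypothesis of Lemma 5 in dimension $\tilde d$.

*Good zeros.* For a $d$-dimensional subspace $E$, call $\zeta$ *good for $E$* if
$$
\operatorname{dist}(\zeta,E)\le\eta,\qquad\sigma_{\min}\big(D\tilde F(\zeta)|_E\big)\ge\sigma_*.
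$$
If a regular trial has $\zeta$ good for $E_0$, then (2) gives $\|(x,0)-\zeta\|\le2\eta$. The derivative bounds then imply that $x$ is accepted.

Let $\gamma(\tilde F,E)$ be the conditional probability that a trial is regular with $\zeta$ good for $E$. For every orthogonal $Q$, we have $\gamma(\tilde F\circ Q,E)=\gamma(\tilde F,QE)$. By rotation invariance, $\gamma(\tilde F,E_0)$ has the same law as $\gamma(\tilde F,\ker A)$, where $A$ is an independent standard Gaussian $K\times\tilde d$ matrix.

Define $T_\zeta=\ker D\tilde F(\zeta)\cap\zeta^\perp$. Euler's identity puts $\zeta$ in the kernel, so $\dim T_\zeta=K$. For fixed $\zeta$, the vector $A\zeta$ and the square matrix $A|_{T_\zeta}$ are independent standard Gaussians. Put $s=e^{-C_1K}/d$. Lemma 1(c) gives
$$
\mathbb E_A\,\mu\big\{\zeta:\|A\zeta\|_\infty\le\eta,\ \sigma_{\min}(A|_{T_\zeta})<s\big\}\le3s\sqrt K\,\eta^K=\frac{3\sqrt K}{d}\,\pi_*.
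$$
By Markov's inequality and Lemma 5, with probability $1-o(1)$,
$$
\mu\big\{\zeta:\|A\zeta\|_\infty\le\eta,\ \sigma_{\min}(A|_{T_\zeta})\ge s\big\}\ge\pi_*/2. \tag{19}
$$
Also with probability $1-o(1)$, all singular values of $A$ lie in $[\sqrt d/2,\,3\sqrt d]$; see [18, Ch. 4].

On these events, every $\zeta$ in (19) is good for $\ker A$. First,
$$
\operatorname{dist}(\zeta,\ker A)\le2\eta\sqrt{K/d}\le\eta.
$$
Second, given $b\in\mathbb R^n$, put $y=D\tilde F(\zeta)^+b$ and choose $y'\in T_\zeta$ with $Ay'=-Ay$. Then $y+y'\in\ker A$, $D\tilde F(\zeta)(y+y')=b$, and
$$
\|y+y'\|\le\big(1+3\sqrt d/s\big)d^7\|b\|\le\|b\|/\sigma_*.
$$

We conclude that $\gamma(\tilde F,E_0)\ge\pi_*/4$ with probability $1-o(1)$. In that case, the probability that no trial accepts is at most $e^{-d/4}$. ∎

### D. Proof of Corollary 1

Let $j=\min\{p_{\max},\lceil\log d\rceil\}$. Then
$$
N\ge\binom{d+j-1}{j}\ge(d/j)^j\ge d^{j/2}.
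$$
Hence $d^{O(\log d)}=N^{O((\log d)/j)}$, which gives the first two claims. The last follows from $d\le N$. ∎
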